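\documentclass[conference]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{example}[definition]{Example}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\msg}[2]{\overline{#1}\langle #2\rangle}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\fun}{\mathsf{fun}}
\newcommand{\act}{\mathsf{act}}
\newcommand{\ina}{\mathsf{ina}}
\newcommand{\push}{\mathsf{push}}
\newcommand{\fin}{\mathsf{end}}
\newcommand{\run}{\mathsf{run}}
\newcommand{\guess}{\mathsf{guess}}
\newcommand{\offer}{\mathsf{offer}}
\newcommand{\enc}[1]{\llbracket #1\rrbracket}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\red}{\longrightarrow}
\newcommand{\wred}{\Longrightarrow}
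\newcommand{\ho}{\approx_{\mathrm{ho}}}
\newcommand{\RR}{\mathrel{\mathcal R}}
\newcommand{\HH}{\mathrel{\mathcal H}}
\newcommand{\BB}{\mathrel{\widehat{\mathcal B}}}

\title{On sequentiality and decidability in HOcore}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
HOcore is the higher-order process calculus whose only operators are input, asynchronous output and parallel composition. It is Turing complete, yet its strong bisimilarity is decidable. Lanese, P\'erez, Sangiorgi and Schmitt, who proved this, left two questions open: how many static restrictions it takes to lose decidability, and what happens for weak equivalences.

In this paper we answer both, using processes that have a single channel name. Strong barbed equivalence is $\Pi^0_1$-complete with one restriction; the best previous bound for undecidability was two. With no restriction at all, weak barbed equivalence coincides with weak asynchronous higher-order bisimilarity, and it is $\Sigma^1_1$-complete.

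Our tool is a run-time test, which we describe in terms of the sequentiality discipline of Hirschkoff, Prebet and Sangiorgi. Two messages on the same channel are told apart by which of them contains the thread.
\end{abstract}

\section{Introduction}\label{s:intro}

Higher-order process calculi model systems in which executable code is sent in messages. HOcore~\cite{LPSS} is a minimal such calculus: it has no restriction, no recursion and no sum. Since a received process may be copied and run, the calculus is Turing complete. Its strong bisimilarity is nevertheless decidable in polynomial time, and coincides with strong barbed congruence. Intuitively, no channel is private and no step is hidden, so an observer can take a process apart without letting it compute.

Lanese, P\'erez, Sangiorgi and Schmitt~\cite{LPSS} asked how far these results extend, in two directions. The first is privacy. They showed that bisimilarity becomes undecidable with four \emph{static} restrictions, that is, restrictions at the top level, and left open the cases of fewer than four. Biernacka et al.~\cite{BBLPPS} lowered the bound to two, so the case of one restriction remained. The second direction is the move to \emph{weak} equivalences, which ignore internal steps. For these we know of no earlier result that settles decidability in the calculus without restriction.

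The difficulty with one restriction is easily explained. A machine has to keep at least two items apart, for instance a term and a stack. With two private names, each item has its own channel. With one, the two messages compete for the same input. The sender cannot order them, because outputs are asynchronous. The receiver cannot inspect them, because a received process can only be run or sent again. A public channel is a poor substitute for a second private one, since the observer can read and forge its messages.

We overcome this with a run-time test, which we describe in terminology from the $\pi$-calculus. Hirschkoff, Prebet and Sangiorgi~\cite{HPS} classify processes as \emph{active} or \emph{inactive}, according to whether they own the thread of computation. At most one component of a system is active, and an inactive system cannot interact. They refine this discipline with a stack of continuations, and use it to limit what observers may do.

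We use a similar distinction between active and inactive processes as a tag on data. The two items travel in envelopes, one active and one inactive. The receiver opens the envelope it got first, and gives up its own thread in doing so. If that envelope is the active one, the thread comes back together with the first item. Otherwise no thread is left and the system stops for good. A wrong order of delivery can therefore abort a computation, but cannot corrupt it. This gives calls with two arguments, and hence a stack machine, on one name.

The weak case raises a different problem. Without restriction, the observer may interfere with a computation at every step, so it is hard to prove that two different programs are equivalent. We construct pairs of processes each of which can silently take the shape of the other, except for the contents of one message. The question of equivalence then passes to those contents, and may be passed on forever. Sequentiality is useful here too: a computation leaves no stray particles behind, and we know exactly which messages an observer can intercept.

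Our results are the following.
\begin{itemize}
\item With one static restriction, strong barbed equivalence is $\Pi^0_1$-complete (Theorem~\ref{t:strong}). Thus decidability is lost at the first restriction.
\item Without restriction, weak barbed equivalence is a congruence and coincides with weak asynchronous higher-order bisimilarity (Theorems~\ref{t:sound} and~\ref{t:complete}).
\item This equivalence is $\Sigma^1_1$-complete (Theorem~\ref{t:weak}). It is therefore undecidable, and no recursively enumerable proof system is sound and complete for it.
\end{itemize}
Both lower bounds hold for sequential processes in which only one name occurs.

\emph{Paper outline.} Section~\ref{s:back} recalls HOcore. Section~\ref{s:seq} develops sequential programming on a single name and treats the strong case. Section~\ref{s:weak} treats the weak case. Section~\ref{s:ccl} compares with earlier work and lists what remains open.

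\section{Background: the calculus HOcore}\label{s:back}

We use $a,c,d$ for channel names, of which there are infinitely many, and other lower-case letters, such as $x,y$, for process variables. The grammar of HOcore~\cite{LPSS} is
\[
P,Q,R,V,W ::= a(x).P \;\big|\; \msg aP \;\big|\; x \;\big|\; (P\mid Q) \;\big|\; \nil .
\]
The input $a(x).P$ binds $x$ in $P$, and prefixing binds tighter than parallel composition. We identify processes up to renaming of bound variables and the laws that make parallel composition associative and commutative, with unit $\nil$.

A closed process is then a finite multiset of inputs $a(x).P$ and messages $\msg aV$, which we call its \emph{particles}. Reduction is defined on closed processes by
\[
a(x).P \mid \msg aV \mid R \;\red\; P\{V/x\}\mid R .
\]
We write $\wred$ for its reflexive and transitive closure, and call $P'$ a \emph{derivative} of $P$ if $P\wred P'$. The barb $P{\downarrow_a}$ holds if $P$ has a particle $\msg aV$. The weak barb $P{\Downarrow_a}$ holds if some derivative of $P$ has such a particle.

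As in~\cite{BBLPPS}, we represent static restrictions by a set of hidden names.

\begin{definition}[Barbed equivalences]\label{d:barbed}
Let $H$ be a finite set of names. \emph{Strong barbed equivalence} $\sim_H$ is the largest symmetric relation on closed processes such that $P\sim_H Q$ implies:
\begin{enumerate}
\item if $P\red P'$, then $Q\red Q'$ for some $Q'$ with $P'\sim_H Q'$;
\item if $P{\downarrow_a}$ and $a\notin H$, then $Q{\downarrow_a}$;
\item $P\mid R\sim_H Q\mid R$ for every closed $R$ in which no name of $H$ occurs.
\end{enumerate}
\emph{Weak barbed equivalence} $\approx$ is defined in the same way, with $H=\emptyset$, with $Q\wred Q'$ in clause~1, and with $Q{\Downarrow_a}$ in clause~2. Omitting clause~3 from the definition of $\approx$ gives \emph{weak barbed bisimilarity}.
\end{definition}

These relations are equivalences, and $\approx$-related processes have the same weak barbs. Only outputs are observed, as is customary in asynchronous calculi. Our lower bounds are insensitive to this choice (Remarks~\ref{r:strong} and~\ref{r:weak}). The following standard fact will be used several times.

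\begin{lemma}\label{l:mutual}
If $P\wred P'\approx Q$ and $Q\wred Q'\approx P$, then $P\approx Q$.
\end{lemma}
\begin{proof}
Add to $\approx$ the pairs $(P\mid R,Q\mid R)$ and their converses, for all closed $R$. We have $Q\mid R\wred Q'\mid R\approx P\mid R$. Hence $Q\mid R$ matches every barb of $P\mid R$, and matches every reduction of $P\mid R$ with derivatives in $\approx$. The converse is symmetric, and clause~3 is immediate.
\end{proof}

\section{Sequentiality}\label{s:seq}

Throughout this section $a$ is the only name. We first introduce the discipline and some derived operators. We then program a stack machine, and draw the consequence for strong equivalence.

\subsection{Threads, calls and choices}

We let inputs own the thread. In the terminology of~\cite{HPS}, the name $a$ is input-controlled.

\begin{definition}[Sequentiality]
A closed process is \emph{active} if exactly one of its particles is an input, and \emph{inactive} if none is. It is \emph{sequential} if each of its derivatives is active or inactive.
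\end{definition}

An inactive process has no reductions. In an active process, the only freedom is in which message the input reads.

\begin{definition}[Derived operators]\label{d:ops}
The variables $k,r,s,z$ below, and $x,y$ in the last line, are fresh.
\begin{align*}
\act(W) &= a(k).(k\mid \msg aW)\\
\ina(W) &= \msg aW\\
V(W_1,W_2) &= V\mid \msg a{\act(W_1)}\mid \msg a{\ina(W_2)}\\
\fun(x,y).P &= a(r).a(s).\big(r\mid \msg a{a(x).(s\mid a(y).P)}\big)\\
P\oplus Q &= a(x).a(y).(x\mid\msg a\nil)\\
&\qquad \mid \msg a{a(z).P}\mid\msg a{a(z).Q}
\end{align*}
We abbreviate $V(W,W)$ as $V(W)$, and $\fun(x,y).P$ as $\fun(x).P$ when $y$ is not free in $P$.
\end{definition}

The envelope $\act(W)$ is active and the envelope $\ina(W)$ is inactive, whatever the closed process $W$ is. All these operators commute with substitution.

A \emph{value} is a closed process of the form $\fun(x,y).P$. A \emph{call} is a process $V(W_1,W_2)$ in which $V,W_1,W_2$ are values. A \emph{choice} is a closed process $P\oplus Q$. The intended behaviour of calls and choices is
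\begin{gather*}
(\fun(x,y).P)(W_1,W_2)\mapsto P\{W_1/x,W_2/y\},\\
P\oplus Q\mapsto P,\qquad P\oplus Q\mapsto Q .
\end{gather*}
We call the process to the right of $\mapsto$ a \emph{result} of the one to the left.

A closed process is \emph{plain} if it has at most one input, has at least one message, and each of its messages carries a process with at most one particle.

\begin{lemma}\label{l:call}
\begin{enumerate}
\item A call has exactly two reducts. From the first, four further reductions lead to the result. From the second, one further reduction leads to an inactive process. Each of these further reductions is the only one possible.
\item Every run of a choice $P\oplus Q$ reaches $P$ or $Q$ in three reductions, and both outcomes are possible.
\item Calls and choices are plain, and so are all the states just described, other than the results.
\end{enumerate}
\end{lemma}
\begin{proof}
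Consider $V(W_1,W_2)$ with $V=\fun(x,y).P$. Set
\[
A=\act(W_1),\quad B=\ina(W_2),\quad K[s]=a(x).(s\mid a(y).P).
\]
The call is $a(r).a(s).(r\mid\msg a{K[s]})\mid\msg aA\mid\msg aB$. If $A$ is read first, the run is
\begin{align*}
V(W_1,W_2)&\red a(s).(A\mid\msg a{K[s]})\mid\msg aB\\
&\red A\mid\msg a{K[B]}\\
&\red K[B]\mid\msg a{W_1}\\
&\red \msg a{W_2}\mid a(y).P\{W_1/x\}\\
&\red P\{W_1/x,W_2/y\}.
\end{align*}
If $B$ is read first, the run is
\begin{align*}
V(W_1,W_2)&\red a(s).(B\mid\msg a{K[s]})\mid\msg aA\\
&\red \msg a{W_2}\mid\msg a{K[A]},
\end{align*}
and the last process is inactive. Each intermediate state has exactly one input and one message, so its reduction is forced. The messages carry $A$, $B$, $K[A]$, $K[B]$, $W_1$ or $W_2$, and each of these is a single particle.

One run of a choice is
\begin{align*}
P\oplus Q&\red a(y).(a(z).P\mid\msg a\nil)\mid\msg a{a(z).Q}\\
&\red a(z).P\mid\msg a\nil\;\red\; P,
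\end{align*}
and the other is symmetric. Here the messages carry an input or $\nil$.
\end{proof}

Note that a result is reached exactly, with nothing left in parallel.

\begin{example}\label{e:loop}
Let $\Delta=\fun(x).x(x)$. Then $\Delta(\Delta)\mapsto\Delta(\Delta)$. The reduction graph of $\Delta(\Delta)$ is a cycle of length five, together with a dead end of length two.
\end{example}

\subsection{Stacks}

We now pass a stack along with the thread. We use $M,N$ for $\lambda$-terms, and regard their variables as process variables.

The Krivine machine~\cite{Krivine} acts on a closed term and a stack $\pi$ of closed terms:
\[
(MN,\pi)\to(M,N{::}\pi),\quad (\lambda x.M,N{::}\pi)\to(M\{N/x\},\pi).
\]
It stops when an abstraction meets the empty stack $\varepsilon$. A closed term $M$ \emph{converges} if the machine stops when started from $(M,\varepsilon)$, and \emph{diverges} otherwise. Convergence is the same as having a weak head normal form. It is invariant under $\beta$-conversion, and is a $\Sigma^0_1$-complete property.

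The encoding is the usual continuation-passing one~\cite{SR}, written with the operators of Definition~\ref{d:ops}. The variables $f,k,k'$ are fresh.
\begin{align*}
\enc x&=x\\
\enc{MN}&=\fun(k).\enc M(\push(\enc N,k))\\
\enc{\lambda x.M}&=\fun(k).k\big(\fun(x,k').\enc M(k')\big)\\
\push(V,W)&=\fun(f).f(V,W)\\
\fin(P)&=\fun(f).P\\
\run(M,P)&=\enc M(\fin(P))
\end{align*}
By induction on $M$, we have $\enc M\{\enc N/x\}=\enc{M\{N/x\}}$. If $M$ is closed, then $\enc M$ is a value.

\begin{lemma}\label{l:kam}
Let $M$ and $P$ be closed. If $M$ converges, then $\run(M,P)\mapsto\cdots\mapsto P$ through finitely many calls. If $M$ diverges, then $\run(M,P)$ starts an infinite $\mapsto$-sequence of calls.
\end{lemma}
\begin{proof}
Set $\enc\varepsilon=\fin(P)$ and $\enc{N{::}\pi}=\push(\enc N,\enc\pi)$. These are values. Represent the configuration $(M,\pi)$ by the call $\enc M(\enc\pi)$. Writing $F$ for $\fun(x,k').\enc M(k')$, we have
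\begin{align*}
\enc{MN}(\enc\pi)&\mapsto\enc M(\enc{N{::}\pi}),\\
\enc{\lambda x.M}(\enc{N{::}\pi})&\mapsto\enc{N{::}\pi}(F)\mapsto F(\enc N,\enc\pi)\\
&\mapsto\enc{M\{N/x\}}(\enc\pi),\\
\enc{\lambda x.M}(\enc\varepsilon)&\mapsto\fin(P)(F)\mapsto P .
\end{align*}
These are the two transitions of the machine and its final state.
\end{proof}

\subsection{Behavioural equivalence}

\begin{theorem}[One restriction]\label{t:strong}
The relation $\sim_{\{a\}}$ is $\Pi^0_1$-complete. It remains so when one process is the fixed process $\Delta(\Delta)$ and the other is a sequential process whose only name is $a$.
\end{theorem}
\begin{proof}
For a closed term $M$, let $P_M=\run(M,\nil)$. By Lemmas~\ref{l:call} and~\ref{l:kam}, $P_M$ is sequential. We show that $P_M\sim_{\{a\}}\Delta(\Delta)$ iff $M$ diverges.

Suppose that $M$ diverges. Then both processes start an infinite sequence of calls. By Lemma~\ref{l:call}(1), the reduction graphs of all calls, up to their results, have the same shape. Relate a derivative $P$ of $P_M$ and a derivative $Q$ of $\Delta(\Delta)$, in both directions, when they occupy the same position in this shape. This relation satisfies clause~1 of Definition~\ref{d:barbed}.

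Now take all pairs $(P\mid R,Q\mid R)$, where $P$ and $Q$ are so related and $R$ is closed and does not contain $a$. Such an $R$ cannot communicate with $P$ or $Q$, and its reducts do not contain $a$ either. All barbs other than $a$ come from $R$. Hence the three clauses hold.

Suppose that $M$ converges. By Lemmas~\ref{l:call} and~\ref{l:kam}, every reduction sequence of $P_M$ is finite. The process $\Delta(\Delta)$ has an infinite one. Clause~1 would transfer that sequence to $P_M$, so the two are not equivalent.

For the upper bound, the complement of $\sim_{\{a\}}$ is the least symmetric set of pairs that contains $(P,Q)$ in each of the following cases:
\begin{itemize}
\item $P$ has a barb other than $a$ that $Q$ lacks;
\item for some reduct $P'$ of $P$, the set contains $(P',Q')$ for all reducts $Q'$ of $Q$;
\item for some closed $R$ without $a$, the set contains the pair $(P\mid R,Q\mid R)$.
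\end{itemize}
A process has finitely many reducts, and they can be computed. So each rule has finitely many premises, and the complement is recursively enumerable.
\end{proof}

The proof also shows that the absence of infinite reduction sequences is undecidable for processes with one name.

\begin{remark}\label{r:strong}
With an explicit restriction, as in~\cite{LPSS}, the two processes are $(\nu a)P_M$ and $(\nu a)\Delta(\Delta)$. They have no free names, so they and their derivatives have only silent transitions. On such processes the strong higher-order, context and barbed bisimilarities all amount to bisimilarity of reduction graphs. The lower bound therefore applies to each of them, with or without input barbs.
\end{remark}

\section{Weak equivalences}\label{s:weak}

From now on no name is hidden. We first characterise $\approx$ by a labelled bisimilarity, for arbitrary processes of HOcore. This tells us what an observer learns from a message. We then give a technique for proving equivalences, and combine the two to determine the complexity of $\approx$.

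\subsection{Bisimulation, soundness and completeness}

Following Thomsen~\cite{Thomsen}, we compare the contents of a message separately from the rest of the process. Following Amadio, Castellani and Sangiorgi~\cite{ACS}, we test inputs by adding messages.

\begin{definition}[Higher-order bisimulation]\label{d:ho}
A symmetric relation $\mathcal R$ on closed processes is a \emph{weak asynchronous higher-order bisimulation} if $P\RR Q$ implies:
\begin{enumerate}
\item if $P\red P'$, then $Q\wred Q'$ for some $Q'$ with $P'\RR Q'$;
\item if $P=P'\mid\msg aV$, then $Q\wred Q'\mid\msg aW$ for some $Q',W$ with $P'\RR Q'$ and $V\RR W$;
\item $(P\mid\msg aV)\RR(Q\mid\msg aV)$ for every name $a$ and closed $V$.
\end{enumerate}
The largest such relation is written $\ho$.
\end{definition}

The three clauses are preserved by relational composition, so $\ho$ is an equivalence. We extend it to open processes by quantifying over closing substitutions.

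\begin{theorem}[Soundness]\label{t:sound}
The relation $\ho$ is a congruence, and on closed processes it is included in $\approx$.
\end{theorem}
\begin{proof}
We use Howe's method~\cite{Howe}. Let $\mathcal H$ be the least relation such that $\mathit{op}(\widetilde P)\HH Q$ whenever $\widetilde P\HH\widetilde Q$ componentwise and $\mathit{op}(\widetilde Q)\ho Q$. Here $\mathit{op}$ ranges over all constructors, including variables and $\nil$.

The general properties of this construction are the following. The relation $\mathcal H$ is reflexive, contains $\ho$, and is preserved by all constructors. If $P\HH Q\ho R$, then $P\HH R$. If $P\HH Q$ and $V\HH W$, then $P\{V/x\}\HH Q\{W/x\}$. Finally, the transitive closure of $\mathcal H$ is symmetric.

We claim that, for closed $P\HH Q$:
\begin{enumerate}
\item[(i)] if $P=P'\mid\msg aV$, then $Q\wred Q'\mid\msg aW$ with $P'\HH Q'$ and $V\HH W$;
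\item[(ii)] if $P=a(x).P_0\mid P'$ and $V\HH W$ are closed, then $Q\mid\msg aW\wred Q'$ with $(P_0\{V/x\}\mid P')\HH Q'$;
\item[(iii)] if $P\red P'$, then $Q\wred Q'$ with $P'\HH Q'$.
\end{enumerate}
We argue by induction on the height of the derivation. Its last rule gives $P=\mathit{op}(\widetilde P)$ and $Q^\circ=\mathit{op}(\widetilde Q)\ho Q$. Substituting $\nil$ for free variables does not increase heights, so we may assume that $Q^\circ$ is closed.

We first prove the claims with $Q^\circ$ in place of $Q$. For $\nil$ there is nothing to show. For a message only (i) applies, and it is immediate. For an input only (ii) applies, and it follows from the substitution property.

Let $P=P_1\mid P_2$ and $Q^\circ=Q_1\mid Q_2$. Claims (i) and (ii) follow from the induction hypothesis for the component that contains the particle. Claim (iii) follows in the same way if the reduction takes place within one component. Otherwise one component, say $P_1$, supplies a message $\msg aV$, and $P_2$ reads it. By (i), $Q_1\wred Q_1'\mid\msg aW$ with $V\HH W$. We then apply (ii) to $P_2\HH Q_2$ with these $V$ and $W$, and put the two outcomes in parallel.

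It remains to pass from $Q^\circ$ to $Q$. For (i) we use clauses~1 and~2 of Definition~\ref{d:ho}, for (ii) clauses~3 and~1, and for (iii) clause~1. In each case the resulting instances of $\ho$ are absorbed on the right of $\mathcal H$. This proves the claims.

By (i), (iii) and preservation by parallel composition, the transitive closure of $\mathcal H$ satisfies Definition~\ref{d:ho} on closed processes. Hence $\mathcal H$ and $\ho$ coincide on closed processes, and by the substitution property they coincide on open ones. So $\ho$ is a congruence. It then satisfies the three clauses that define $\approx$.
\end{proof}

For completeness we must examine the contents of a message in isolation, although the sender is still present and may interfere. Without restriction, the sender can always be removed.

\begin{lemma}[Disposal]\label{l:dispose}
For every closed $P$ there is a closed $R$, using only names of $P$, such that $P\mid R\wred\nil$.
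\end{lemma}
\begin{proof}
We argue by induction on the total number of inputs and messages in the syntax of $P$. If $P=\nil$, take $R=\nil$. If $P=\msg aV\mid P'$, then $P\mid a(x).\nil\red P'$. If $P=a(x).P_0\mid P'$, then $P\mid\msg a\nil\red P_0\{\nil/x\}\mid P'$. In both cases the number has decreased, and we add the process given by the induction hypothesis.
\end{proof}

\begin{lemma}[Cancellation]\label{l:cancel}
Suppose that $c$ does not occur in $P,Q,V,W$, and that $P\mid\msg cV\approx Q\mid\msg cW$. Then $P\approx Q$ and $V\approx W$.
\end{lemma}
\begin{proof}
Add $c(x).\nil$ to both sides. The left side reduces to $P$, which has no weak barb at $c$. The answer of the right side must therefore consume $\msg cW$, so it is a derivative of $Q$. Thus $Q\wred Q'\approx P$ for some $Q'$. Symmetrically $P\wred P'\approx Q$, and Lemma~\ref{l:mutual} gives $P\approx Q$.

For the second part, add to both sides the process $R$ that Lemma~\ref{l:dispose} provides for $P$. The left side reduces to $\msg cV$. Since $c$ does not occur in $Q\mid R$, the answer has the form $Q_1\mid\msg cW$, where $c$ does not occur in $Q_1$. By the first part, $\nil\approx Q_1$. Hence
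\[
\msg cV\;\approx\; Q_1\mid\msg cW\;\approx\;\msg cW .
\]
Now add $c(x).x$ to $\msg cV$ and to $\msg cW$. The first system reduces to $V$. As before, the answer must consume the message, so $W\wred W'\approx V$. Symmetrically $V\wred V'\approx W$, and Lemma~\ref{l:mutual} gives $V\approx W$.
\end{proof}

\begin{theorem}[Completeness]\label{t:complete}
If $P\approx Q$, then $P\ho Q$.
\end{theorem}
\begin{proof}
We show that $\approx$ satisfies Definition~\ref{d:ho}. Only clause~2 needs an argument. Let $P=P'\mid\msg aV$, take distinct fresh names $c,d$, and set
\[
T=a(x).(\msg cx\mid d(y).\nil)\mid\msg d\nil .
\]
Then $P\mid T\wred P'\mid\msg cV$, and the latter has no weak barb at $d$. So in the answer of $Q\mid T$ the message at $d$ is consumed. This requires the input of $T$ at $a$ to have read a message $\msg aW$ from a derivative of $Q$.

The answer therefore has the form $Q'\mid\msg cW$. Leaving the message $\msg aW$ unread in the same run shows that $Q\wred Q'\mid\msg aW$. The name $c$ does not occur in $Q'$ or $W$, so Lemma~\ref{l:cancel} gives $P'\approx Q'$ and $V\approx W$.
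\end{proof}

Thus $\approx$ is a congruence and equals $\ho$: the coincidence of barbed and higher-order equivalences found in~\cite{LPSS} carries over to the weak case. The coincidence of synchronous and asynchronous equivalences does not, as a familiar law shows.

\begin{example}
Let $F=a(x).\msg ax$. Then $F\approx\nil$. Indeed, the identity together with the pairs $(F\mid R,R)$ and their converses satisfies Definition~\ref{d:barbed}, because any reduction of $F\mid R$ that involves $F$ yields $R$. A synchronous bisimilarity separates $F$ from $\nil$, since only $F$ has an input.
\end{example}

\subsection{A proof technique}

Let $\mathcal B$ be a symmetric relation on closed processes. We write $\widehat{\mathcal B}$ for the least reflexive relation on possibly open processes that contains $\mathcal B$ and is preserved by all constructors. It is symmetric. Since the pairs in $\mathcal B$ are closed, an induction on derivations gives
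\begin{equation}\label{e:subst}
P\BB Q \text{ and } V\BB W \;\text{ imply }\; P\{V/x\}\BB Q\{W/x\}.
\end{equation}

Two closed processes are \emph{aligned} if there is a bijection between their particles with the following property. It pairs each input $a(x).P$ with an input $a(x).Q$ such that $P\BB Q$, and each message $\msg aV$ with a message $\msg aW$ such that $V\BB W$.

\begin{lemma}[Alignment]\label{l:align}
Suppose that, for every $(P,Q)\in\mathcal B$, some derivative of $Q$ is aligned with $P$. Then $\mathcal B$ is included in $\approx$.
\end{lemma}
\begin{proof}
The hypothesis extends to all closed pairs in $\widehat{\mathcal B}$, by induction on their derivation. Indeed, pairs obtained by reflexivity, or by the rule for input or for output, are already aligned. For a parallel composition we reduce the two components separately.

Now let $P\BB Q$ be closed, and let $Q\wred Q_1$ with $Q_1$ aligned with $P$. Then $Q_1$ has all the barbs of $P$. A reduction $P\red P'$ involves two particles of $P$. Their partners give a reduction $Q_1\red Q'$, and $P'\BB Q'$ by~\eqref{e:subst}. Finally, $\widehat{\mathcal B}$ is preserved by parallel composition. So on closed processes it satisfies the three clauses that define $\approx$.
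\end{proof}

\subsection{Undecidability}

We return to processes whose only name is $a$. We begin with a short argument that covers a wide range of equivalences.

\begin{proposition}\label{p:undec}
Every relation that contains $\approx$ and is contained in weak barbed bisimilarity is undecidable, even on sequential processes with one name.
\end{proposition}
\begin{proof}
For a closed term $M$, set
\[
D_M=\fun(x).\run(M,\;x(x)\oplus\nil),
\]
and let $P=D_M(D_M)$ and $Q=P\oplus\nil$. Then $P\mapsto\run(M,Q)$. By Lemmas~\ref{l:call} and~\ref{l:kam}, both $P$ and $Q$ are sequential.

If $M$ converges, then $P\wred Q\wred P$, so $P\approx Q$ by Lemma~\ref{l:mutual}. If $M$ diverges, then every derivative of $P$ is plain, and so has a barb at $a$. Since $Q\wred\nil$, the two processes are not weakly barbed bisimilar.
\end{proof}

By Theorems~\ref{t:sound} and~\ref{t:complete}, the proposition applies to the weak barbed congruence in which a context is chosen once, at the start.

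We now determine the exact complexity of $\approx$. A \emph{path} of a relation $E\subseteq\mathbb N^2$ is an infinite sequence $n_0,n_1,\dots$ such that $n_0=0$ and $E(n_i,n_{i+1})$ for all $i$. Whether a given primitive recursive relation has a path is a $\Sigma^1_1$-complete problem; it is the problem of ill-foundedness for recursive trees~\cite[Ch.~16]{Rogers}.

Fix such a relation $E$. Let $\mathit{zero}$ and $\mathit{succ}$ be the Church zero and successor, and define the terms $\num0=\mathit{zero}$ and $\num{n+1}=\mathit{succ}\;\num n$. By $\lambda$-definability~\cite{Barendregt}, we can compute a closed term $e$ such that $e\;\num n\;\num j$ converges iff $E(n,j)$.

We need two more derived operators, in which $z$ and $l$ are fresh:
\begin{align*}
\offer(V,P)&=\msg aV\mid a(z).P,\\
\guess\,u.P&=L(L,\enc{\mathit{zero}}),\quad\text{where}\\
L&=\fun(l,u).\big(P\oplus l(l,\enc{\mathit{succ}\;u})\big).
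\end{align*}
The process $\offer(V,P)$ exposes $V$ to the observer. If left alone, it discards $V$ and becomes $P$; this is its only reduction. If $P$ has no free variable other than $u$, then
\[
L(L,\enc{\num i})\mapsto P\{\enc{\num i}/u\}\oplus L(L,\enc{\num{i+1}}).
\]
So $\guess\,u.P$ either loops forever or reaches $P\{\enc{\num i}/u\}$, and every $i$ is possible.

\begin{definition}[Generators]
For $n\in\mathbb N$, let $G_n=D(D,\enc{\num n})$, where
\begin{align*}
D&=\fun(g,t).\big(\nil\oplus\guess\,u.\,\guess\,v.\,\run(e\,t\,v,\;X)\big),\\
X&=\offer\big(\offer(g(g,v),\,g(g,u)),\;g(g,t)\big).
\end{align*}
We write $C_{i,j}$ for $\offer(G_j,G_i)$.
\end{definition}

Intuitively, $G_n$ may disappear. It may also choose any $i$ and any $j$ with $E(n,j)$, offer $C_{i,j}$, and start again.

\begin{lemma}\label{l:gen}
For every $n$:
\begin{enumerate}
\item $G_n{\downarrow_a}$ and $G_n\wred\nil$;
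\item if $E(n,j)$, then $G_n\wred\offer(C_{i,j},G_n)$ for every $i$;
\item every derivative of $G_n$ is plain, or is $\nil$, or is $\offer(C_{i,j},G_n)$ for some $i,j$ with $E(n,j)$.
\end{enumerate}
In particular, $G_n$ and $C_{i,j}$ are sequential.
\end{lemma}
\begin{proof}
We follow the $\mapsto$-sequences from $G_n$. The first call leads to a choice, one branch of which is $\nil$. The other branch runs through the calls and choices of the two guesses. It either stays there forever, or reaches
\[
\run\big(e\;\num n\;\num j,\;\offer(C_{i,j},G_n)\big)
\]
for some $i$ and $j$, and all $i,j$ are possible. By Lemma~\ref{l:kam}, this process leads through calls to $\offer(C_{i,j},G_n)$ if $E(n,j)$, and through infinitely many calls otherwise. The only reduct of $\offer(C_{i,j},G_n)$ is $G_n$.

By Lemma~\ref{l:call}, each $\mapsto$-step is realised by reductions. By the same lemma, a reduction sequence from a call or a choice meets only plain states until it reaches a result. The three statements follow.
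\end{proof}

The next lemma says that an equivalence between a generator and an offer gives one step of $E$, together with another equivalence of the same form.

\begin{lemma}\label{l:step}
If $G_n\approx C_{k,m}$, then there are $i,j$ such that $E(n,j)$ and $G_m\approx C_{i,j}$.
\end{lemma}
\begin{proof}
The process $C_{k,m}$ has the particle $\msg a{G_m}$. By Theorems~\ref{t:sound} and~\ref{t:complete}, we have $G_n\wred Q\mid\msg aW$ for some $Q$ and some $W\approx G_m$.

Suppose that $Q\mid\msg aW$ is plain. Then $W$ has at most one particle, so it has no reductions. From $G_m{\downarrow_a}$ we obtain $W{\downarrow_a}$, and from $G_m\wred\nil$ we obtain $W\approx\nil$. These two facts contradict each other.

By Lemma~\ref{l:gen}(3), it follows that $Q\mid\msg aW$ is $\offer(C_{i,j},G_n)$ for some $i,j$ with $E(n,j)$. The only message of that process carries $C_{i,j}$, so $W=C_{i,j}$.
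\end{proof}

\begin{theorem}[No restriction]\label{t:weak}
Weak barbed equivalence in HOcore is $\Sigma^1_1$-complete. It remains so on sequential processes with one name.
\end{theorem}
\begin{proof}
Two processes are equivalent iff the pair belongs to some relation that satisfies the clauses of Definition~\ref{d:barbed}. These clauses are arithmetical, so $\approx$ is in $\Sigma^1_1$.

The processes $G_0$ and $C_{0,0}$ are computable from $E$. For hardness, we show that $G_0\approx C_{0,0}$ iff $E$ has a path.

Suppose that $G_0\approx C_{0,0}$. Call a pair $(n,m)$ \emph{good} if $G_n\approx C_{k,m}$ for some $k$. The pair $(0,0)$ is good. By Lemma~\ref{l:step}, if $(n,m)$ is good, then $(m,j)$ is good for some $j$ with $E(n,j)$. We thus obtain a sequence $s_0=0$, $s_1=0$, $s_2,\dots$ in which every $(s_i,s_{i+1})$ is good and $E(s_i,s_{i+2})$ holds. Then $s_0,s_2,s_4,\dots$ is a path.

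Conversely, let $n_0,n_1,\dots$ be a path. Set $s_{2i}=s_{2i+1}=n_i$, so that $E(s_i,s_{i+2})$ for all $i$. Define
\[
A_i=G_{s_i},\qquad B_i=C_{s_i,s_{i+1}}=\offer(A_{i+1},A_i),
\]
and let $\mathcal B$ consist of all pairs $(A_i,B_i)$ and $(B_i,A_i)$. We check the hypothesis of Lemma~\ref{l:align}.
\begin{itemize}
\item For $(A_i,B_i)$, we have $B_i\red A_i$, and $A_i$ is aligned with itself.
\item For $(B_i,A_i)$, note that $B_{i+1}=C_{s_{i+1},s_{i+2}}$ and $E(s_i,s_{i+2})$. By Lemma~\ref{l:gen}(2),
\[
A_i\wred\msg a{B_{i+1}}\mid a(z).A_i .
\]
This process is aligned with $B_i=\msg a{A_{i+1}}\mid a(z).A_i$, because $(A_{i+1},B_{i+1})\in\mathcal B$.
\end{itemize}
Hence $A_0\approx B_0$, that is, $G_0\approx C_{0,0}$.
\end{proof}

\begin{remark}\label{r:weak}
Aligned processes match inputs by inputs, and messages by messages with related contents. So the relation $\widehat{\mathcal B}$ of Lemma~\ref{l:align} also preserves input barbs, and it is a weak higher-order bisimulation in the synchronous sense. The same reduction therefore proves $\Sigma^1_1$-hardness of every relation that contains these $\widehat{\mathcal B}$, restricted to closed processes, and is contained in $\approx$. This covers synchronous weak higher-order bisimilarity, and the weak barbed equivalence of~\cite{BBLPPS} with no hidden names.
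\end{remark}

\section{Related work and conclusions}\label{s:ccl}

The closest results are those of Lanese et al.~\cite{LPSS} and Biernacka et al.~\cite{BBLPPS}. The former reduce Post's correspondence problem to bisimilarity with four static restrictions. The latter encode the Krivine machine with two hidden names, one for the top of the stack and one for the rest, and compare the result with a looping process. Theorem~\ref{t:strong} follows their plan. The new ingredient is Lemma~\ref{l:call}, which removes the second name. Xu and Zhang~\cite{XZ} extend the decidability of strong bisimilarity to processes with parameterisation. Xu~\cite{Xu} shows that weak bisimilarity stays strictly coarser than strong bisimilarity in calculi without restriction.

The notions of active and inactive process, and of a name that carries the thread in input, come from Hirschkoff, Prebet and Sangiorgi~\cite{HPS}. There the thread is tracked statically, by a type system. Here the two variables of a receiver are instantiated by an active and an inactive process in an unknown order, and the presence of the thread is tested by running one of them. Simulations in which a wrong guess spoils a run without producing a wrong answer have a long history; see for instance Busi, Gabbrielli and Zavattaro~\cite{BGZ}.

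Lanese et al.~\cite{LPSS10} prove that polyadic communication has no encoding into monadic communication in higher-order calculi, under their criteria for encodings. Our binary calls do not conflict with this. They may abort, and they are correct only when no other thread is running.

The proof of Theorem~\ref{t:sound} is a routine use of Howe's method~\cite{Howe}, which has been applied to higher-order process calculi before~\cite{LS}. Theorem~\ref{t:complete} depends on the absence of restriction, through Lemma~\ref{l:dispose}. When restriction is available, higher-order bisimilarity is known to be too discriminating~\cite{Sangiorgi}.

Letting the defender in a bisimulation game choose an infinite path is the basis of the $\Sigma^1_1$-hardness results of Jan\v{c}ar and Srba~\cite{JS}. Their games advance along transitions. In Theorem~\ref{t:weak} the game advances by descending into the contents of messages, and the two sides take turns in extending the path. This is what makes the construction immune to interference by the observer.

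Some questions remain. Our simulation may deadlock at every call, and we do not know whether a single name allows a deadlock-free one. For the weak barbed congruence in which the context is chosen only once, Proposition~\ref{p:undec} gives undecidability but not the exact complexity. We also do not know whether normal bisimilarity, which tests each input with a single fresh trigger, characterises $\approx$ as it characterises the strong equivalence.

\end{document}
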